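\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}\newcommand{\Ii}{\mathcal I}
\newcommand{\Oo}{\mathcal O}\newcommand{\Tt}{\mathcal T}
\newcommand{\End}{\mathcal E\!nd}

\begin{document}
\title[Rigid logarithmic tangent bundles]{Rigid logarithmic tangent bundles\\ on arbitrary projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pairs of a smooth complex projective surface and an irreducible curve with at most nodes whose logarithmic tangent bundle is infinitesimally rigid. This removes the minimality hypothesis from a theorem of Huh and Jeong. A new family, built from ball quotients, appears, and we prove that it is nonempty. The classification extends to all normal crossing boundaries that avoid ten types of rational components, and to all smooth boundaries on K3 and Enriques surfaces.
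\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{pair} $(X,D)$ consists of a smooth complex projective surface and a reduced divisor with normal crossings. The divisor may be empty, and its components may have nodes. We consider deformations of the bundle $\Tt_X(-\log D)$ in which $X$ and the determinant stay fixed. The pair is called \emph{rigid} if
\[
H^1\bigl(X,\End_0(\Tt_X(-\log D))\bigr)=0,
\]
and \emph{flexible} if the fixed-determinant Kuranishi space of the bundle has positive dimension. A flexible pair is not rigid.

Peternell \cite{Pe} proved that $(X,\emptyset)$ is rigid exactly when $X$ is $\PP^2$ or a ball quotient with $H^0(X,S^2\Omega^1_X)=0$; the case of general type goes back to \cite{CWY}. Huh and Jeong \cite[Theorem 1.1]{HJ} classified the rigid pairs with $X$ minimal and $D$ smooth and irreducible. They also studied blow-ups, but left the classification on nonminimal surfaces open, since contracting a $(-1)$-curve can make the boundary singular. Our first result completes it and allows nodes as well.

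Write $C_0$ and $C_\infty$ for disjoint sections of $\FF_e$ with $C_0^2=-e$ and $C_\infty^2=e$.

\begin{theorem}\label{irreducible}
A pair $(X,D)$ with $D$ nonempty and irreducible is rigid if and only if it is one of the following:
\begin{enumerate}
\item $\PP^2$ with a line or a smooth conic;
\item $(\FF_e,C_0)$ with $e\ge1$;
\item the blow-up at one point of a smooth compact ball quotient $Y$ with $H^0(Y,S^2\Omega^1_Y)=0$, with $D$ the exceptional curve.
\end{enumerate}
Every other such pair is flexible, except possibly those obtained as in \textup{(3)} from a ball quotient with $H^0(Y,S^2\Omega^1_Y)\ne0$.
\end{theorem}

We deduce this from a result on reducible boundaries. Call a component $C$ of $D$ \emph{small} if it is a smooth rational curve with
\[
C^2<0\qquad\text{and}\qquad C\cdot(D-C)-C^2\le4 .
\]
There are ten numerical types of small components, all with $C^2\ge-4$. Say that $(X,D)$ is \emph{of ball type} if $X$ is the minimal resolution of a compact quotient $\BB^2/\Gamma$ whose nontrivial stabilizers have order five and act by scalars on the tangent plane, and $D$ is the exceptional divisor. This includes smooth ball quotients with $D=\emptyset$.

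\begin{theorem}\label{main}
The following pairs are rigid:
\begin{enumerate}
\item $\PP^2$ with at most four lines, or with a smooth conic;
\item $\FF_e$ with $b\ge\max(3,e+1)$ fibers;
\item $\FF_e$ with a section $H$ and $b$ fibers, in each of the following cases, where $d=H\cdot C_\infty$:
\begin{enumerate}
\item $b>d$;
\item $H=C_0$, $b=0$ and $e\ge1$;
\item $b=d>e\ge1$ and the sum \eqref{trace} is nonzero;
\end{enumerate}
\item $\FF_e$ with $C_0+C_\infty$ and $b\le3$ fibers, where $(b,e)\ne(0,0)$;
\item $\PP^1\times\PP^1$ with three fibers of each ruling;
\item the pairs of ball type with $H^0(X\setminus D,S^2\Omega^1_X)=0$.
\end{enumerate}
Conversely, suppose that $D$ has no small component. If $(X,D)$ is rigid, it is on this list. If it is neither on the list nor of ball type, it is flexible.
\end{theorem}

The third family of Theorem \ref{irreducible} has no counterpart on minimal surfaces. It is nonempty by the next result; we know of no earlier example of a ball quotient surface with this vanishing.

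\begin{theorem}\label{fake}
There is a fake projective plane $Y$ with $H^0(Y,S^2\Omega^1_Y)=0$.
\end{theorem}

The hypothesis on small components cannot be omitted. The following theorem shows this, and settles the disconnected case left open in \cite[Remark 4.2]{HJ}.

\begin{theorem}\label{K3}
Let $X$ be a K3 or Enriques surface and let $D$ be smooth. Then $(X,D)$ is rigid in the following cases, and flexible in all others:
\begin{enumerate}
\item $X$ is K3 and $D$ consists of $15$ rational curves;
\item $X$ is K3 and $D$ consists of $16$ rational curves and at most one elliptic curve;
\item $X$ is Enriques and $D$ consists of $8$ rational curves and at most one half-fiber of an elliptic pencil.
\end{enumerate}
\end{theorem}

As in \cite{Pe,HJ}, Riemann--Roch is the basic tool. We avoid singular boundaries by dividing the cases according to the divisor $2K_X+D$ in place of $K_X$. When $D$ has no small component, its birational extremal contractions preserve normal crossings. If $2K_X+D$ is not pseudoeffective, an obstruction to deforming the bundle produces a foliation by rational curves. If it is pseudoeffective, Langer's orbifold inequality and a count over the connected components of $D$ leave only ball quotients, abelian surfaces and elliptic fibrations.

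Section 2 collects the general tools. Sections 3 and 4 treat these two cases and prove Theorems \ref{irreducible} and \ref{main}. Section 5 proves Theorem \ref{fake}. Section 6 proves Theorem \ref{K3} and gives further examples with small components.

\section{Preliminaries}

Put $K=K_X$, $q=h^1(\Oo_X)$ and
\[
L=K+D,\qquad Q=2K+D,\qquad \Ee=\Omega^1_X(\log D),\qquad
\Aa=\End_0(\Ee)\cong S^2\Ee(-L).
\]
Deforming $\Ee$ is equivalent to deforming its dual. Let $\widetilde D$ be the normalization of $D$, and set
\[
\bar c_2=c_2(\Ee)=\chi_{\rm top}(X\setminus D),\quad
\delta=3c_2(X)-K^2,\quad \bar\delta=3\bar c_2-L^2,\quad
w=\chi_{\rm top}(D)-Q\cdot D .
\]
Noether's formula shows that $4$ divides $\delta$, and it can be rewritten as
\begin{equation}\label{noether}
12\chi(\Oo_X)=L^2+\bar c_2+w .
\end{equation}

\begin{lemma}
For every pair,
\begin{align}
\chi(\Aa)&=3\chi(\Oo_X)+L^2-4\bar c_2\label{RR1}\\
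&=\tfrac14(w-5\bar\delta)\label{RR2}\\
&=-\tfrac54\delta-D^2+4\chi(\Oo_{\widetilde D}).\label{RR3}
\end{align}
\end{lemma}

\begin{proof}
The first formula is Riemann--Roch, as in \cite[Theorem 2.5]{HJ}, and \eqref{noether} gives the second. If $D$ has $\nu$ nodes, then $\bar c_2=c_2(X)-2\chi(\Oo_{\widetilde D})+\nu$ and $L^2=K^2-D^2-4\chi(\Oo_{\widetilde D})+4\nu$. Substitution gives the third.
\end{proof}

\begin{lemma}\label{flex}
The pair is flexible in each of the following cases:
\begin{enumerate}
\item $h^0(\Aa)>\chi(\Aa)$, for instance $\chi(\Aa)<0$;
\item $H^2(\Aa)=0$ and $H^1(\Aa)\ne0$;
\item $H^1(\mathcal N)\to H^1(\Aa)$ is nonzero for an invertible subsheaf $\mathcal N\subset\Aa$ of nilpotent endomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
The Kuranishi space has dimension at least $h^1(\Aa)-h^2(\Aa)=h^0(\Aa)-\chi(\Aa)$, which gives (1) and (2). In (3), the product of any two local sections of $\mathcal N$ is zero. For a cocycle $\varphi_{ij}$ in $\mathcal N$ we may therefore reglue $\Ee$ by $1+s\varphi_{ij}$, $s\in\mathbb C$. This family has fixed determinant and Kodaira--Spencer class $[\varphi_{ij}]$.
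\end{proof}

Let $\Oo(M)\subset\Ee$ be a saturated invertible subsheaf, so that
\begin{equation}\label{ext}
0\to\Oo(M)\to\Ee\to\Ii_Z(L-M)\to0
\end{equation}
with $Z$ finite. We always write $G=2M-L$ and $\Aa'=\Ee(M-L)$. The induced filtration of $S^2\Ee$ gives
\begin{equation}\label{filt}
0\to\Oo(G)\to\Aa'\to\Ii_Z\to0,\qquad
0\to\Aa'\to\Aa\to\Ii_Z^2(-G)\to0 .
\end{equation}
The subsheaf $\Oo(G)\subset\Aa$ consists of nilpotent endomorphisms.

\begin{lemma}\label{sub}
Assume that $H^2(\Oo_X)=H^2(G)=H^0(-G)=0$. If the pair is not flexible, then $Z=\emptyset$, $q=0$, and $H^1(G)$ is spanned by the class of \eqref{ext}.
\end{lemma}

\begin{proof}
Let $s$ be the given section of $\Ff=\Ee(-M)$. Deformations of $(\Ff,s)$ have tangent space $\mathbb H^1$ and obstructions in $\mathbb H^2$ of the complex $\End(\Ff)\to\Ff$, $\varphi\mapsto\varphi(s)$; compare \cite[\S2]{Th}. Its kernel is $\Ff(G)=\Aa'$ and its cokernel is $\Ff|_Z$. By \eqref{filt} we have $H^2(\Aa')=0$. Hence $\mathbb H^2=0$ and
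\[
\dim\mathbb H^1=h^1(\Aa')+2\operatorname{length}(Z).
\]
Dividing by the acyclic subcomplex $\Oo\cdot\mathrm{id}\to\Oo\cdot s$ leaves $\Aa\to\Ii_Z(-G)$. Since $H^0(-G)=0$, the map $\mathbb H^1\to H^1(\Aa)$ is injective. It is the tangent map of the morphism that forgets $s$ and fixes the determinant by a twist. Thus the pair is flexible unless $Z=\emptyset$ and $H^1(\Aa')=0$. The first sequence of \eqref{filt} gives the remaining assertions.
\end{proof}

Suppose that $f\colon X\to B$ has general fiber $F\cong\PP^1$, and let $\Oo(M)$ be the saturation of $f^*K_B$. If $D\cdot F\le1$, then $G\cdot F=2-D\cdot F>0$, so the hypotheses of Lemma \ref{sub} hold. In particular,
\begin{equation}\label{irr}
D\cdot F\le1\ \text{ and }\ q>0\quad\Longrightarrow\quad (X,D)\text{ is flexible}.
\end{equation}
For a reduced horizontal curve $H$ of degree $a$ over $B$, the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
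\chi(\Oo_{\widetilde H})\le a(1-q),\qquad (K_{X/B}+H)\cdot H\ge0 ,
\end{equation}
with equality in the second inequality only if $H\to B$ is \'etale.

\begin{lemma}\label{quot}
\textup{(1)} Blowing up a point outside $D$ and adding the exceptional curve to the boundary replaces $\Aa$ by its pullback. It changes neither $H^i(\Aa)$ nor the Kuranishi space.

\textup{(2)} Let a finite group $\Lambda$ act faithfully on a smooth projective surface $Y$, with all stabilizers acting by scalars on the tangent planes. Let $X$ be the minimal resolution of $Y/\Lambda$ and $D$ its exceptional divisor. Then $H^i(\Aa)=H^i(Y,\End_0\Tt_Y)^\Lambda$.
\end{lemma}

\begin{proof}
In the chart $(x,y)=(u,uv)$ we have $dx=u\,\frac{du}u$ and $dy=u(v\frac{du}u+dv)$. So the new bundle is a twist of the pullback of $\Ee$, and (1) follows. In (2), blow up the points with nontrivial stabilizer. The quotient is $X$, and the quotient map is branched only along $D$. It therefore pulls $\Ee$ back to the logarithmic cotangent bundle. Apply (1) and take invariants.
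\end{proof}

We use Fujita's theorem \cite{Fu}: if $\Theta$ is a $\QQ$-divisor with coefficients in $[0,1]$ and $K+\Theta$ is pseudoeffective, then the positive part of its Zariski decomposition is semiample. For a component $C$ of $D$, put $n_C=C\cdot(D-C)$.

\begin{lemma}\label{BMY}
Assume that $L$ is pseudoeffective. Let $\Sigma$ be a set of pairwise disjoint smooth rational components of $D$ with $n_C\le1$ and $C^2=-m_C\le-2$. Then $\bar\delta\ge\sum_{C\in\Sigma}1/m_C$.
\end{lemma}

\begin{proof}
Contracting $\Sigma$ gives a log canonical pair $(\bar X,\bar D)$, and a multiple of $K_{\bar X}+\bar D$ is effective. For such a pair, Langer's theorem \cite[Theorem 0.1]{La} states that $(K_{\bar X}+\bar D)^2\le3e_{\rm orb}(\bar X,\bar D)$. Here the local orbifold Euler numbers vanish along $\bar D$, and $K_{\bar X}+\bar D$ pulls back to $L-\sum\frac{2-n_C}{m_C}C$. The inequality therefore reads
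\[
L^2+\sum_{n_C=0}\frac4{m_C}+\sum_{n_C=1}\frac1{m_C}\le3\Bigl(\bar c_2+\sum_{n_C=0}\frac1{m_C}\Bigr).\qedhere
\]
\end{proof}

By adjunction, a component $C$ of $D$ satisfies
\begin{equation}\label{QC}
Q\cdot C=4p_a(C)-4+n_C-C^2 .
\end{equation}
Thus \emph{$D$ has no small component if and only if $Q\cdot C>0$ for every component with $C^2<0$.}

\begin{lemma}\label{cone}
Suppose that $D$ has no small component and that $Q$ is not nef. Then $X=\PP^2$, or $X$ is a $\PP^1$-bundle with $D\cdot F\le3$, or there is a $(-1)$-curve $E\not\subset D$ with $D\cdot E\le1$. If $Q$ is pseudoeffective, the last case occurs.
\end{lemma}

\begin{proof}
Contract an extremal ray of the klt pair $(X,\frac12D)$. A contraction that is not birational gives one of the first two cases, and then $Q$ is not pseudoeffective. Otherwise the ray is spanned by a curve $E$ with $E^2<0$ and $Q\cdot E<0$. This curve is not in $D$, so $2K\cdot E<-D\cdot E\le0$. Hence $E$ is a $(-1)$-curve and $D\cdot E\le1$.
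\end{proof}

\section{Pairs with $\kappa(2K_X+D)=-\infty$}

If $Q$ is not pseudoeffective, then $X$ is birationally ruled. We first treat the plane and the $\PP^1$-bundles, and then reduce to them.

\subsection{Projective plane}

\begin{proposition}\label{plane}
A pair $(\PP^2,D)$ is rigid in case \textup{(1)} of Theorem \ref{main} and flexible otherwise.
\end{proposition}

\begin{proof}
If $D$ has degree $d$ and $r\le d$ components, then \eqref{RR3} gives $\chi(\Aa)\le4r-d^2$. This is negative outside the listed cases. For $0,1,2,3,4$ lines the bundle $\Ee$ is respectively $\Omega^1_{\PP^2}$, $\Oo(-1)^{2}$, $\Oo\oplus\Oo(-1)$, $\Oo^{2}$, $\Tt_{\PP^2}(-1)$, and for a conic it is $\Tt_{\PP^2}(-2)$; see \cite{DK,HJ}. All of these have $H^1(\Aa)=0$.
\end{proof}

\subsection{Hirzebruch surfaces}

Let $f\colon\FF_e\to\PP^1$ be the ruling. Write $D=H+f^*\Delta$ with $H$ horizontal, and put $a=H\cdot F$ and $b=\deg\Delta$. On $\FF_0$, choose the ruling with the smaller $a$.

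Take an affine coordinate $t$ on the base with $\infty$ general, and regard $\Delta$ as a monic polynomial. Let $y$ be the fiber coordinate on $\FF_e\setminus C_0$, the total space of $\Oo(e)$. A section $H\ne C_0$ with $H\cdot C_\infty=d$ has an equation $g(t)y=h(t)$, where $g$ and $h$ are coprime, $\deg g=d-e$ and $\deg h\le d$. The sum in Theorem \ref{main} is
\begin{equation}\label{trace}
\sum_{g(p)=0}\frac{\Delta(p)}{h(p)},
\end{equation}
with the roots of $g$ counted with multiplicity.

\begin{proposition}\label{hirz}
The pairs \textup{(2)--(5)} of Theorem \ref{main} are rigid. Any other pair $(\FF_e,D)$ is flexible, provided that $a\le2$ or that $D$ has no small component.
\end{proposition}

\begin{proof}
Take $M=f^*(K_{\PP^1}+\Delta)$. If $H$ is \'etale over the base, then $Z=\emptyset$. A splitting of \eqref{ext} is then a vector field
\begin{equation}\label{field}
\Delta\,\partial_t+(\alpha+\beta y+\gamma y^2)\,\partial_y
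\end{equation}
tangent to $H$, where $\alpha,\beta,\gamma$ are polynomials in $t$ with
\[
\deg\alpha\le b+e-2,\qquad \beta=e\,t^{b-1}+\text{lower terms},\qquad \deg\gamma\le b-e-2 .
\]
These conditions say that $t^{2-b}$ times the field is regular in the coordinates $(1/t,y/t^e)$.

\emph{Case $a=0$.} Here $G=C_0+C_\infty+(b-2)F$ and $H^i(-G)=H^{i-1}(\PP^1,\Oo(2-b))$. If $b\le2$, then \eqref{filt} gives $H^2(\Aa)=0\ne H^1(\Aa)$. If $b\ge3$, the extension splits by \eqref{field}, and $H^1(\Aa)=H^1(G)$. The smallest summand of $f_*\Oo(G)$ is $\Oo(b-2-e)$, so this group vanishes exactly when $b\ge e+1$. Otherwise Lemma \ref{flex}(3) applies.

\emph{Case $a=1$.} Now $G=C_\infty+(b-2-d)F$, and $\Oo(-G)$ has no cohomology. Hence $H^2(\Aa)=0$, and $H^1(\Aa)$ is the quotient of
\[
H^1(G)=H^1\bigl(\PP^1,\Oo(b-2-d)\oplus\Oo(b-2-d+e)\bigr)
\]
by the extension class. So the pair is rigid if $b>d$, or if $b=d$, $e\ge1$ and \eqref{ext} does not split. It is flexible otherwise.

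Let $b=d$ and $e\ge1$. If $H=C_0$, then $b=0$, no polynomial $\beta$ has the required form, and the extension does not split. If $H\ne C_0$, tangency means
\[
\Delta(h'g-hg')=\alpha g^2+\beta gh+\gamma h^2 .
\]
This forces $\gamma h\equiv-\Delta g'\pmod g$, which has a unique solution of degree less than $d-e$. That solution has degree at most $d-e-2$ exactly when the residues of $\gamma\,dt/g$ at the roots of $g$ sum to zero, that is, when \eqref{trace} vanishes. In that case
\[
\bigl(\Delta(h'g-hg')-\gamma h^2\bigr)/g-e\,t^{d-1}h
\]
is a polynomial of degree at most $2d-2$. Write it as $\alpha g+\beta_0h$ with $\deg\beta_0<d-e$. Then $\deg\alpha\le d+e-2$, and $\beta=et^{d-1}+\beta_0$ gives a splitting. Thus \eqref{ext} splits if and only if \eqref{trace} vanishes. For $d=e$ the sum is empty.

\emph{Case $a=2$.} By \eqref{RR3}, $\chi(\Aa)=-5-H^2+4\chi(\Oo_{\widetilde H})$, and $H^2=2(K_{X/\PP^1}+H)\cdot H\ge0$. So $\chi(\Aa)\ge0$ forces $H$ to be a sum of two sections with $H^2=4H_1\cdot H_2\le3$. Hence $H=C_0+C_\infty$. Then $\Ee=f^*\mathcal W$ for an extension $\mathcal W$ of $\Oo$ by $\Oo(b-2)$. It splits if $b\ge1$ or $e=0$. Otherwise it does not split, by \eqref{field}, and $\mathcal W=\Oo(-1)^2$. Thus $H^2(\Aa)=0$, and $H^1(\Aa)=H^1(\End_0\mathcal W)$ vanishes exactly in case (4).

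\emph{Case $a\ge3$.} If $D$ has $r$ components, then $\chi(\Aa)\le-5-D^2+4r$. For $e=0$ and $D$ of bidegree $(a,a')$, this gives
\[
\chi(\Aa)\le3-2(a-2)(a'-2)-4(a+a'-r).
\]
The bound is negative except in case (5), where $\Ee=\Oo(1,0)\oplus\Oo(0,1)$ and $H^1(\Aa)=0$.

Let $e\ge1$. If $C_0\not\subset D$, then $D\equiv aC_\infty+nF$ with $n\ge b$, so
\[
\chi(\Aa)\le4a-5-a^2e-2(a-2)n<0 .
\]
If $C_0\subset D$, then $D\equiv C_0+(a-1)C_\infty+nF$ with $n=n_{C_0}\ge b$. Since $C_0$ is not small, $e+n\ge5$, and
\[
\chi(\Aa)\le4a-5-a(a-2)e-2(a-2)n\le15-6a<0 .\qedhere
\]
\end{proof}

\subsection{Irrational ruled surfaces}

\begin{proposition}\label{ruled}
If $f\colon X\to B$ is a $\PP^1$-bundle with $q\ge1$ and $D\cdot F\le3$, then the pair is flexible.
\end{proposition}

\begin{proof}
Define $H,\Delta,a,b$ as above. By \eqref{irr} we may assume $a\in\{2,3\}$. Since $(K_{X/B}+H)\cdot H=(1-\frac1a)H^2$, we have $H^2\ge0$. By \eqref{RR3} and \eqref{RH},
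\[
\chi(\Aa)\le(4a-5)(1-q)-H^2-(2a-4)b\le0 .
\]
Suppose that $\chi(\Aa)=0$. Then $q=1$, $H^2=0$, and $H$ is \'etale over $B$. For $M=f^*(K_B+\Delta)$ we have $Z=\emptyset$. If $a=3$, then $G\cdot F=-1$. If $a=2$, then $\Oo(G)$ is the pullback of a line bundle of degree $b\ge0$ on the elliptic curve $B$. In both cases either $H^0(G)\neq0$, or $H^1(G)=0$ and $\Ee$ splits. Hence $h^0(\Aa)>0$, and Lemma \ref{flex}(1) applies.
\end{proof}

\subsection{Nonminimal ruled surfaces}

\begin{proposition}\label{nonmin}
Let $X$ be birationally ruled, and let $E\not\subset D$ be a $(-1)$-curve with $D\cdot E\le1$. The pair is flexible in each of the following cases:
\begin{enumerate}
\item $D$ is big;
\item $D$ has no small component, $Q$ is not pseudoeffective, and $X\not\cong\FF_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that the pair is not flexible. Let $\pi\colon X\to X'$ contract $E$. Then $D'=\pi(D)$ has normal crossings; let $\Ee'$, $L'$, $Q'$ refer to $(X',D')$.

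\emph{Step 1: a subsheaf of $\Ee$.} The conormal sequence gives $\Ee|_E\cong\Oo(1)\oplus\Oo(D\cdot E-2)$, so $H^1(\Aa|_E)\ne0$. If $H^2(\Aa(-E))$ were zero, we would get $H^2(\Aa)=0\ne H^1(\Aa)$. By Serre duality there is therefore a nonzero section
\[
\sigma\in H^0(\Aa(K+E))=H^0(S^2\Ee(E-D)).
\]
Since $\kappa(X')=-\infty$, no divisor $iK+jE$ with $i>0$ is linearly equivalent to an effective one. In particular the discriminant of $\sigma$, a section of $2K+2E$, vanishes. So $\sigma$ is a section of $2M+E-D=K+E+G$ for a saturated subsheaf $\Oo(M)\subset\Ee$. On $X'$ it gives $\Oo(M')\subset\Ee'$ and a nonzero section $\sigma'$ of $2M'-D'$.

In case (1), $M'$ is then big. This contradicts the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}, by which $\kappa(M')\le1$.

Assume (2) from now on. Multiplication by $\sigma$ shows that $H^0(-G)=H^0(K-G)=0$. Lemma \ref{sub} gives
\begin{equation}\label{three}
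Z=\emptyset,\qquad q=0,\qquad h^1(G)\le1 .
\end{equation}

\emph{Step 2: a fibration.} Since $Q-\pi^*Q'$ is effective, $Q'$ is not pseudoeffective. Neither is $2(L'-M')=Q'-(2M'-D')$. The foliation annihilated by $\Oo(M')$ has canonical class $L'-M'$ minus an effective divisor. By Miyaoka's theorem \cite[Chapter 7]{Br}, a foliation whose canonical class is not pseudoeffective is birational to a $\PP^1$-fibration. Choose a birational morphism $\mu\colon\widehat X\to X$ such that this fibration is a morphism on $\widehat X$ and $\widehat D=(\pi\mu)^{-1}(D')$ has normal crossings.

Let $F$ be a general fiber and $t$ a local coordinate on the base. Near $F$, the form $dt$ is a nowhere vanishing section of $\Omega^1_{\widehat X}(\log\widehat D)$. So $\sigma'$ pulls back to $\varphi\,dt^2$, where $\varphi$ is holomorphic and vanishes on $\widehat D$. But $\varphi|_F$ is a nonzero constant. Hence $\mu(F)$ misses $D$, and the pencil has no base point on $D$. It has none outside $D$ either, because $Z=\emptyset$ makes the foliation regular there. We obtain a $\PP^1$-fibration $f\colon X\to\PP^1$ with $D$ vertical, and $\Oo(M)$ is the saturation of $f^*K_{\PP^1}$.

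\emph{Step 3: singular fibers.} Since $X\not\cong\FF_1$, there is a singular fiber $F_0$. It is a normal crossing tree of negative smooth rational curves. Let $J$ be the reduced sum of its components outside $D$. Near $F_0$, the sheaf $\Oo(M)$ is $\Oo(-J)\cdot dt/t$. An intersection point of two components of $J$ would belong to $Z$, so these components are pairwise disjoint.

Let $C\subset F_0$ be a component of $D$. Then $G\cdot C=2-n_C-2J\cdot C$. Restriction to a general fiber shows that $H^2(G-C)=0$, so $h^1(\Oo_C(G))\le1$ by \eqref{three}. Thus
\begin{equation}\label{valence}
n_C+2J\cdot C\le4 .
\end{equation}

Call a component of $J$ an \emph{end} if it is a $(-1)$-curve meeting just one other component of $F_0$. An end has the same multiplicity in $F_0$ as its neighbor. The degree of $Q$ is $-1$ on each end, nonnegative on the other components of $J$, and positive on the components of $D$ in $F_0$. Since $Q\cdot F_0=-4$, some $C\subset D$ meets two ends. By \eqref{valence}, these three curves make up $F_0$. Then $C^2=-2$ and $n_C=0$, so $C$ is small, a contradiction.
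\end{proof}

\section{Pairs with $\kappa(2K_X+D)\ge0$}

In Propositions \ref{nefcomp}--\ref{equality} we assume that $Q$ is pseudoeffective and that $D$ has no small component. Then $L=\frac12(Q+D)$ is pseudoeffective. Every component $C$ of $D$ has $Q\cdot C\ge0$, with equality only if $C$ is nef.

\subsection{Nef boundary components}

\begin{proposition}\label{nefcomp}
If a component $C$ of $D$ has $Q\cdot C=0$ and $D\cdot C>0$, then the pair is flexible.
\end{proposition}

\begin{proof}
As $C$ is nef and $K\cdot C<0$, the surface is birationally ruled. Also $(D+jC)^2>0$ for large $j$, so $D$ is big. By Lemma \ref{cone} and Proposition \ref{nonmin}(1), we may assume that $Q$ is nef. We show that $\chi(\Aa)<0$.

Suppose that $C^2>0$. The Hodge index theorem gives $Q\equiv0$. So all $r$ components $D_i$ of $D$ are nef, and $-K\equiv\frac12D$ is nef and big. Put $d=K^2\le9$. By \eqref{RR3}, $\chi(\Aa)\le d-45+4r$. The positive integers $-K\cdot D_i$ have sum $2d$. If one of them is $1$, then $D_i^2$ is odd, hence positive, and the index theorem gives $d=1$. Therefore $r\le\max(2,d)$. If $d=9$, then $D$ is a plane sextic and $r\le6$. In all cases $\chi(\Aa)<0$.

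Suppose that $C^2=0$. Then $C$ is a fiber $F$ of a $\PP^1$-fibration $X\to B$, and $Q$ is numerically a nonnegative multiple of $F$. The vertical components of $D$ are therefore $b\ge1$ smooth fibers, and the horizontal part $H$ has degree four. Write $K_{X/B}^2=-k\le0$ and $H\equiv uF-2K_{X/B}$. Then $H^2=8u-4k$, and \eqref{RH} gives $6u-2k\ge0$, so $u\ge0$. Since $\delta=4(1-q+k)$, formulas \eqref{RR3} and \eqref{RH} yield
\[
\chi(\Aa)\le11(1-q)-k-8u-4b .
\]
This is negative if $q\ge1$. If $q=0$, then $Q\equiv(u+b-4)F$, so $u+b\ge4$ and it is again negative.
\end{proof}

\subsection{Connected components of the boundary}

Assume now that the pair is not flexible. A component $C$ with $Q\cdot C=0$ then has $C^2=n_C=K\cdot C=0$. It is a connected component of $D$, and is either elliptic or rational with one node.

The number $w$ is additive over the connected components of $D$. The two kinds just described contribute $0$ and $1$. Any other connected component $\sum C_i$ has all $Q\cdot C_i\ge1$, and contributes
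\begin{equation}\label{weight}
1-b_1-2\sum g(\widetilde C_i)-\sum(Q\cdot C_i-1),
\end{equation}
where $b_1$ is the first Betti number of its dual graph. This is positive only for a tree of smooth rational curves with all $Q\cdot C_i=1$. By \eqref{QC}, such a tree is either a single $(-5)$-curve or has at least two leaves, which are $(-4)$-curves.

Let $s$ be the number of nodal components with $Q\cdot C=0$. Let $k$ be the number of these single $(-5)$-curves, $R$ their sum, and $\ell$ the number of these larger trees. Apply Lemma \ref{BMY} to $R$ together with one leaf of each larger tree. With \eqref{RR2} we obtain
\begin{equation}\label{count}
w\le s+k+\ell,\qquad \bar\delta\ge\frac k5+\frac\ell4,\qquad
0\le4\chi(\Aa)\le s-\frac\ell4 .
\end{equation}

\begin{proposition}\label{nodal}
If the pair is not flexible, then $s=0$.
\end{proposition}

\begin{proof}
Suppose that $C$ is one of the $s$ nodal curves. It is nef, $L\cdot C=0$, and $L-\frac12C$ is pseudoeffective. So the positive part of $L$ is numerically a positive multiple of $C$. By Fujita's theorem it defines a fibration $f\colon X\to B$, which satisfies $K\cdot F=D\cdot F=0$. Thus $f$ is elliptic and $D$ is vertical. The $s$ nodal curves are supports of fibers, over a reduced divisor $\Delta\subset B$. In particular $\chi_0=\chi(\Oo_X)\ge1$.

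Let $V$ be $\frac25R$ plus one quarter of the sum of two leaves from each larger tree. Since $(L-V)\cdot F=0$, we have $(L-V)^2\le0$. Hence $L^2\le2L\cdot V-V^2\le-\frac45k-\frac12\ell$. By \eqref{RR1} we have $4\bar c_2\le3\chi_0+L^2$, so \eqref{noether} gives
\[
s+k+\ell\ge w\ge\tfrac{45}4\chi_0-\tfrac54L^2\ge\tfrac{45}4\chi_0+k+\tfrac58\ell .
\]
As $\ell\le4s$ by \eqref{count}, it follows that $s\ge\frac92\chi_0$.

Put $W=\sum_{p\in B}(F_p-(F_p)_{\rm red})$. The saturation of $f^*K_B$ in $\Ee$ is given by $M=f^*K_B+W+D$, so
\[
K-G=2(K_{X/B}-W)-D,\qquad -G=(K_{X/B}-W)-W-D-f^*K_B .
\]
By the canonical bundle formula, the pushforward of $K_{X/B}-W$ to the relatively minimal model is the pullback of a line bundle $\lambda$ of degree $\chi_0$ on $B$. Consequently
\[
f_*\Oo(K-G)\subset\lambda^2(-\Delta),\qquad f_*\Oo(-G)\subset\lambda(-K_B-\Delta).
\]
Both direct images are line bundles. The second has degree at most $\chi_0+2-s<0$, so $h^0(\Aa/\Oo(G))\le1$ by \eqref{filt}. The first gives
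\[
h^1(G)=h^1(K-G)\ge h^1\bigl(B,f_*\Oo(K-G)\bigr)\ge s-2\chi_0-1>1 .
\]
Therefore $H^1(G)\to H^1(\Aa)$ is nonzero, contrary to Lemma \ref{flex}(3).
\end{proof}

\subsection{The equality case}

We need the following uniformization theorem \cite{KNS,Ko}. Let $\bar X$ be a projective log canonical surface with $K_{\bar X}$ ample and $K_{\bar X}^2=3e_{\rm orb}(\bar X)$. Then the complement of its non-klt points is the quotient of $\BB^2$ by a lattice acting freely outside a discrete set.

\begin{proposition}\label{equality}
If the pair is not flexible, then it is of ball type.
\end{proposition}

\begin{proof}
By \eqref{count} and Proposition \ref{nodal}, we have $\ell=0$, $\chi(\Aa)=0$, $\bar\delta=k/5$ and $w=k$. Lemma \ref{flex}(1) gives $h^0(\Aa)=0$, so $\Ee$ is indecomposable.

Every connected component of $D-R$ contributes zero to $w$. None contains a smooth rational curve with $n_C\le1$: such a curve has $C^2\le-4$ by \eqref{QC}, and Lemma \ref{BMY} would give $\bar\delta>k/5$. By \eqref{weight}, each of them is an elliptic curve of square zero, a cycle of $(-3)$-curves, or a rational curve with one node and square $-1$. We call the last two kinds \emph{cycles}.

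Next, $Q$ is nef. Otherwise, contract the curve $E$ of Lemma \ref{cone}. This lowers $\bar\delta$ by $4-D\cdot E$, while the components of $R$ remain isolated and have square $-5$ or $-4$. That contradicts Lemma \ref{BMY}. Now
\[
P=L-\tfrac25R=\tfrac12Q+\tfrac12(D-R)+\tfrac1{10}R
\]
has degree zero on every component of $D$. It is therefore nef, and semiample by Fujita's theorem.

If $P\equiv0$, then $D=0$, $K\equiv0$ and $c_2(X)=0$. So $X$ is abelian or bielliptic and $\Ee$ splits, a contradiction.

Suppose that $P$ defines a fibration over a curve. Then $Q\cdot F=D\cdot F=0$, so the fibration is elliptic and $Q$ has degree zero on every vertical curve. Hence $D$ consists of elliptic curves, $k=0$, $L^2=0$ and $c_2(X)=0$. All fibers are thus multiples of smooth curves. By \cite[\S2]{Se}, $X$ is the quotient of a product of curves by a free diagonal action, and the fibration is induced by a projection. As in \cite[\S5]{HJ}, the two projections split $\Ee$, again a contradiction.

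So $P$ is big, and $D$ has no elliptic component. A curve $C\not\subset D$ with $P\cdot C=0$ would be a $(-2)$-curve disjoint from $D$. Adding it to $D$ would lower $\bar\delta$ by four, contrary to Lemma \ref{BMY}. Thus $P$ contracts exactly $D$. The image $\bar X$ is log canonical with ample canonical class, and
\[
K_{\bar X}^2=L^2+\tfrac45k=3\bigl(\bar c_2+\tfrac15k\bigr)=3e_{\rm orb}(\bar X).
\]
The uniformization theorem applies. The ends of a ball quotient of finite volume have virtually nilpotent fundamental group. The link of a contracted cycle is a torus bundle over the circle with hyperbolic monodromy, whose fundamental group is not virtually nilpotent. Hence there are no cycles, $D=R$, and the pair is of ball type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a pair of ball type with $k$ boundary components. It arises as in Lemma \ref{quot}(2) from a smooth ball quotient $Y$. The equality $K_Y^2=3c_2(Y)$ gives $\bar\delta=k/5$, and $w=k$, so $\chi(\Aa)=0$. Since $\Tt_Y$ is stable, $h^0(\Aa)=0$. By Serre duality,
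\[
h^1(\Aa)=h^2(\Aa)=\dim H^0(Y,S^2\Omega^1_Y)^\Lambda=h^0(X\setminus D,S^2\Omega^1_X).
\]
Thus such a pair is rigid exactly in case (6). The other listed pairs are rigid by Propositions \ref{plane} and \ref{hirz}.

Suppose that $D$ has no small component and the pair is not flexible. If $Q$ is pseudoeffective, the pair is of ball type by Proposition \ref{equality}. Otherwise Lemma \ref{cone} and Propositions \ref{plane}--\ref{nonmin} place it among (1)--(5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}]
If $D$ is not small, apply Theorem \ref{main}. Ball type does not occur, because $\bar\delta=k/5$ is an integer and so $k\ne1$. It remains to treat a smooth rational curve with $D^2=-m$ and $1\le m\le4$.

If $m=1$, contract $D$ and apply Lemma \ref{quot}(1) and Theorem \ref{main} with empty boundary. The pair is flexible unless the image is $\PP^2$ or a ball quotient. The rigid cases are $(\FF_1,C_0)$ and (3).

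Let $2\le m\le4$, and suppose that the pair is not flexible. By \eqref{RR3}, $0\le\chi(\Aa)=m+4-\frac54\delta$. As $4$ divides $\delta$, this forces $\delta\le4$. If $\kappa(X)\ge0$, Lemma \ref{BMY} gives $\delta=\bar\delta+m+2>4$. If $X$ is irrational and birationally ruled, then $D$ is vertical and \eqref{irr} applies. So $X$ is rational, and $\delta=4(\rho(X)-1)$ shows that $(X,D)=(\FF_m,C_0)$. This pair is rigid.
\end{proof}

\section{A fake projective plane}

We prove Theorem \ref{fake} by specializing to characteristic two. Fakhruddin \cite{Fa} used the same degeneration to study line bundles on fake projective planes. In this section $\mathbf F_2$ is the field with two elements, and $\mathcal B$ is the Bruhat--Tits building of $\mathrm{PGL}_3(\QQ_2)$. The group in the next lemma was found by Cartwright, Mantero, Steger and Zappa.

\begin{lemma}\label{group}
There is a torsion-free lattice $\Gamma\subset\mathrm{PGL}_3(\QQ_2)$ that acts simply transitively on the vertices of $\mathcal B$ and has $H_1(\Gamma,\mathbf F_2)=0$.
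\end{lemma}

\begin{proof}
By \cite[\S5]{CMSZ} and \cite[\S2]{KO}, there is a lattice $\widetilde\Gamma=\langle g_i:i\in\ZZ/7\rangle\rtimes\langle\tau\rangle$ with the following properties. It is transitive on vertices. The stabilizer of a vertex $o$ is $\langle\tau\rangle\cong\ZZ/3$, and the neighbors of $o$ are the $g_i^{\pm1}o$. Every nontrivial finite subgroup is conjugate to $\langle\tau\rangle$ or $\langle g_3\rangle$. Finally $\tau^{-1}g_{2i}\tau=g_i$ and
\[
g_3^3=g_1^2g_0=g_2^2g_0=g_4^2g_0=g_1g_3g_6=g_2g_6g_5=g_4g_5g_3=1 .
\]
The valuation of the determinant modulo three sends each $g_i$ to $1$ and $\tau$ to $0$. Adding the projection to $\langle\tau\rangle$ gives a homomorphism $\widetilde\Gamma\to\ZZ/3$ that sends $\tau$ and all $g_i$ to $1$. Its kernel $\Gamma$ is torsion-free and simply transitive on vertices, and is therefore generated by the elements $a_i=g_i\tau^{-1}$. Since $a_ia_{2j}a_{4k}=g_ig_jg_k$, we have
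\[
a_3a_6a_5=a_1a_2a_0=a_2a_4a_0=a_4a_1a_0=a_1a_6a_3=a_2a_5a_6=a_4a_3a_5=1 .
\]
In $H_1(\Gamma,\mathbf F_2)$, the relations containing $a_0$ give $a_1=a_2=a_4$ and $a_0=0$. The last three then give $a_3=a_5=a_6$ and $a_1=0$, and the first gives $a_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fake}]
We recall Mumford's construction \cite{Mu}. The quotient of Drinfeld's formal plane by $\Gamma$ algebraizes to a flat projective scheme $\mathcal Y$ over $\ZZ_2$. After an embedding $\QQ_2\subset\mathbb C$, its generic fiber is a fake projective plane $Y$, and in particular a ball quotient. The special fiber of Drinfeld's plane has normal crossings. Its components, double curves and triple points correspond to the vertices, edges and triangles of $\mathcal B$. Each component $S$ is $\PP^2_{\mathbf F_2}$ blown up at its seven rational points. Its double locus $D_S$ consists of the exceptional curves and the transforms of the seven rational lines. Each double curve is a $\PP^1$ with three triple points.

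The relative logarithmic cotangent bundle of $\mathcal Y$ restricts to $\Omega^1_Y$ and pulls back to $\Omega^1_S(\log D_S)$ on each $S$. By semicontinuity, it suffices to show that every section of its symmetric square on the special fiber is zero. Pull such a section back to Drinfeld's plane. It is a $\Gamma$-invariant quadratic form $\sigma$ on the logarithmic tangent bundle of the special fiber. Its polar form $\psi$ is alternating, since the characteristic is two.

In local coordinates with $xyz=2$, the double curve $C=\{x=y=0\}$ carries the logarithmic vector $v_C=x\partial_x-y\partial_y$. In characteristic two there is no sign ambiguity, so $v_C$ is a canonical nowhere vanishing section along $C$. The quotient by $v_C$ is the logarithmic tangent bundle of $C$ with its three marked points. Put $u(C)=\sigma(v_C)\in\mathbf F_2$.

At a triple point, the three double curves satisfy $v_C+v_{C'}+v_{C''}=0$. Hence
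\[
\psi(v_C,v_{C'})=u(C)+u(C')+u(C'') .
\]
The linear form $\psi(v_C,\cdot)$ kills $v_C$. So it is a logarithmic one-form on $C$, and these numbers are its residues. Let $\partial$ be the boundary matrix from triangles to edges of $\mathcal B/\Gamma$ over $\mathbf F_2$. The residue theorem on all double curves says that
\[
\partial\,\partial^{\,t}u=0 .
\]
The complex $\mathcal B/\Gamma$ has one vertex, seven edges and seven triangles, and $\operatorname{coker}\partial=H_1(\Gamma,\mathbf F_2)=0$. Thus $\partial$ is invertible and $u=0$.

The one-forms $\psi(v_C,\cdot)$ now have no residues, so they vanish. Hence $\sigma|_C$ is a logarithmic quadratic differential on $C$, that is, a section of $\Oo_{\PP^1}(2)$. It vanishes at the three triple points because $u=0$, so it is zero. Therefore $\sigma|_S$ is a section of $S^2\Omega^1_S(\log D_S)(-D_S)$.

On $\PP^2_{\mathbf F_2}$, the fields $\sum x_i^2\partial_i$ and $\sum x_i^4\partial_i$ are tangent to all rational lines. The Moore determinant $\det(x_i,x_i^2,x_i^4)$ is the product of the seven linear forms. So, away from the seven points, these fields identify the logarithmic cotangent bundle with $\Oo(1)\oplus\Oo(3)$. Then $\sigma|_S$ gives a section of $\Oo(-5)\oplus\Oo(-3)\oplus\Oo(-1)$ on the plane, which must be zero.
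\end{proof}

\section{Small boundary components}

\subsection{K3 and Enriques surfaces}

We use Nikulin's results \cite{Ni}. A K3 surface contains at most $16$ disjoint smooth rational curves. Any $16$ such curves are the exceptional curves of a Kummer structure, and their orthogonal complement in the second cohomology is $U(2)^3$.

\begin{proof}[Proof of Theorem \ref{K3}]
Let $D$ have $k$ rational components, and let $N$ be the sum of the others. Then $N^2$ is even and nonnegative, and \eqref{RR3} gives
\[
\chi(\Aa)=-45\chi(\Oo_X)+6k-3N^2 .
\]
We may assume $\chi(\Aa)\ge0$. By Nikulin's results, applied to $X$ or its K3 cover, we get $N^2=0$, with $k\in\{15,16\}$ if $X$ is K3 and $k=8$ if $X$ is Enriques. Thus $N$ consists of elliptic curves.

\emph{The cases $k=16$ and $k=8$.} Here $X$ is the minimal resolution of $T/\Lambda$ for an abelian surface $T$. The group $\Lambda$ is generated by $-1$ and, in the Enriques case, by a lift of the Enriques involution. This lift has no fixed points and has determinant $-1$, so its linear part has eigenvalues $1$ and $-1$. The preimage $N_T$ of $N$ is a union of parallel elliptic curves. As in \cite[\S4]{HJ}, a $\Lambda$-invariant complement to their direction splits $\Omega^1_T(\log N_T)$ equivariantly. Descending the endomorphism bundle gives
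\[
\Aa\cong\Oo_X\oplus\Oo(K+N)\oplus\Oo(K-N),
\]
and the last two summands are nilpotent. If $N=0$, then $H^1(\Aa)=0$. Otherwise $h^1(K+N)=h^0(\Oo_N)-1$ and $h^1(K-N)=h^0(N)-\chi(\Oo_X)$. Both vanish exactly in the listed cases, and Lemma \ref{flex}(3) covers the others.

\emph{The case $k=15$, $N=0$.} Now $\chi(\Aa)=0$, so $h^1(\Aa)=2h^0(\Aa)$. Contracting $D$ gives an orbifold with a Ricci-flat K\"ahler metric \cite{KT}. Its orbifold Euler number is $3/2$, so the metric is not flat and its holonomy is $SU(2)$. A section of $\Aa$ extends to a holomorphic orbifold tensor, which is parallel by Bochner's principle. By Schur's lemma it is zero.

\emph{The case $k=15$, $N\ne0$.} Again $\chi(\Aa)=0$, and $D$ is vertical for an elliptic fibration. Let the fiber $F_p$ contain $k_p$ of the rational components of $D$. Kodaira's list shows that $k_p-\frac12\chi_{\rm top}(F_p)\le1$. This number is positive only if $F_p$ has type $I_n^*$ or $III^*$ and $D$ contains all its components of multiplicity one. The numbers sum to $15-12=3$, so there are at least three such fibers. Take $M$ and $W$ as in the proof of Proposition \ref{nodal}. The divisor $2W+D$ contains these three fibers and $N$, so $G\sim2W+D-4F$ is effective. Hence $h^0(\Aa)>0$, and the pair is flexible.
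\end{proof}

\subsection{Further examples}

\begin{proposition}
\textup{(1)} Let $C_1,C_2$ be curves of genus two. Let $X$ be the minimal resolution of the quotient of $C_1\times C_2$ by the product of the hyperelliptic involutions, and let $D$ be the union of the $36$ exceptional curves. Then $X$ is minimal of general type and $(X,D)$ is rigid.

\textup{(2)} Let $f\colon X\to B$ be the elliptic modular surface of full level $n\ge3$, and let $D$ be the union of its singular fibers. Then $H^1(\Aa)$ is dual to the space of cusp forms of weight one for $\Gamma(n)$.
\end{proposition}

\begin{proof}
(1) The quotient has only nodes and has ample canonical class. By the K\"unneth formula, $H^1(\End_0\Tt_{C_1\times C_2})$ is the sum of $H^1(\Oo)$ and the spaces $H^0(K_{C_i})\otimes H^1(\Tt_{C_j})$ with $i\ne j$. In genus two, the hyperelliptic involution acts trivially on $H^1(\Tt_{C_j})$. So the product involution acts by $-1$ on every summand, and Lemma \ref{quot}(2) applies.

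(2) Let $\lambda$ be the Hodge bundle and $\Delta$ the divisor of cusps. The Kodaira--Spencer map is an isomorphism $\lambda^2\cong K_B(\Delta)$, so $\Ee$ is an extension of $f^*\lambda$ by $f^*\lambda^2$. The graded pieces of \eqref{filt} are $f^*\lambda$, $\Oo_X$ and $f^*\lambda^{-1}$. Both connecting maps for $Rf_*$ are nonzero multiples of the Kodaira--Spencer map. Hence $f_*\Aa=\lambda$ and $R^1f_*\Aa=\lambda^{-2}$, and
\[
H^1(\Aa)=H^1(B,\lambda)=H^0(B,\lambda(-\Delta))^\vee .\qedhere
\]
\end{proof}

\begin{remark}
Two questions are not settled here. First, we do not classify the pairs with reducible boundary and small components in general. By the last proposition, an explicit answer would have to decide for which levels cusp forms of weight one exist. Second, a pair of ball type with a nonzero quadratic differential is not rigid, but we do not know whether it is flexible. For empty boundary this question was raised in \cite{Pe}.
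\end{remark}

\end{document}
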